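\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\bulk{{\cal M}}
\def\bdy{{\cal B}}
\def\Mt{\tilde{\cal M}}
\def\Jt{\tilde J}
\def\It{\tilde I}
\def\A{{\cal A}}
\def\E{{\cal E}}
\def\Eo{{\cal E}^\circ}
\def\HH{{\mathbb H}}
\def\pf{\noindent\emph{Proof:} }
\def\done{$\Box$\bigskip}

\title{Time advance \& holographic entanglement entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Field-theory causality requires the extremal surface that computes a holographic entanglement entropy to be hidden from the boundary domains of dependence of the region and its complement. The known proofs assume an energy condition or a second law, and give no information when that assumption fails. We prove an inequality that holds in every globally hyperbolic, asymptotically locally AdS$_{d+1}$ spacetime, with no energy condition and no expansion about a background. If a signal from the surface reaches the boundary a proper time $\tau$ too early, then along one light ray leaving the surface a weighted integral of the null curvature is at most $-(d-1)\tau$, up to an explicit boundary curvature term. The constant is optimal. The theorem of Headrick, Hubeny, Lawrence and Rangamani follows as a special case. So do a quantitative Gao--Wald theorem and a sharp, finite threshold of negative energy below which wormhole throats remain completely hidden. We also show that, under the null energy condition, an extremal surface can be marginally visible from a boundary point only if one of its components is a hyperbolic space lying on the light cone of that point.
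\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Holography turns questions about entanglement into questions about surfaces. According to Ryu and Takayanagi \cite{RT}, and to the covariant prescription of Hubeny, Rangamani and Takayanagi (HRT) \cite{HRT}, the entropy of a boundary region $\A$ is the area, divided by $4G_N$, of an extremal surface $\E_\A$ anchored on $\partial\A$. The same surface bounds the part of the bulk that can be reconstructed from $\A$ \cite{DHW}. Both statements need $\E_\A$ to be out of reach of signals from the domains of dependence $D[\A]$ and $D[\A^c]$. Otherwise a unitary operation on one side of the entangling surface could change the entropy.

Headrick, Hubeny, Lawrence and Rangamani (HHLR) \cite{HHLR} proved that this requirement is met when the bulk obeys the null energy condition (NEC). Their result extends the Gao--Wald theorem \cite{GW} from boundary points to extremal surfaces. An essentially equivalent theorem is due to Wall \cite{Wall}, and partial results appeared in \cite{HR,HRTonni}. Quantum fields violate the NEC, however, and negative energy can expose an extremal surface to view, as it does in the traversable wormhole of \cite{GJW}. Moreover, the HHLR theorem holds with no room to spare even for a ball in the vacuum. We would therefore like to know what remains of it in a general spacetime. \emph{How large a violation of causality can a given amount of negative energy produce?}

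Later work has replaced the NEC by other sufficient conditions. Engelhardt and Wall \cite{EW} derived the causality of quantum extremal surfaces from the generalized second law, and Akers et al.\ \cite{AKLL} related it to entanglement wedge nesting and to quantum energy conditions. Classically the input to the argument of \cite{EW} is the area theorem, which is known to hold under averaged energy conditions \cite{Lesourd,KS}. None of these results limits the size of a causality violation once its hypothesis fails. Quantitative statements are available in perturbation theory \cite{EF,EFsurf,Chen}, and, for signals between points, within special families of static metrics \cite{FIY,Lobo}. We are not aware of a bound valid in a general spacetime.

Our main result is such a bound. When the boundary is flat or an Einstein static universe, its simplest form is
\begin{equation}\label{headline}
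\tau\;\le\;-\frac{1}{d-1}\int_\gamma \big(1+\tau\lambda_+\big)^2\,R_{ab}k^ak^b\,d\lambda\,,
\qquad \lambda_+:=\max\{\lambda,0\}\,.
\end{equation}
Here $\tau$ is the boundary proper time by which a signal from the extremal surface arrives too early, $\gamma$ is the light ray that carries the signal, and $\lambda$ is an affine parameter fixed by the way $\gamma$ meets the boundary. No field equation, energy condition or smallness assumption enters, and the surface need not be regular at the boundary. The coefficient cannot be improved.

The NEC makes the right side of \eqref{headline} nonpositive, which returns the HHLR theorem. The bound also yields \emph{exact} causality statements in spacetimes where the area theorem is false: a compact extremal surface stays hidden until the negative energy reaches a finite threshold, which we determine. Finally, we strengthen the HHLR theorem under its own hypotheses by identifying the marginal cases. Wall's theorem excludes these by a genericity assumption, which fails in pure AdS. We show that a marginal surface must have a component isometric to hyperbolic space.

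The proof uses two focusing arguments, one after the other. Bulk null focusing controls the mean curvature of the wavefront that the surface produces on the boundary. Timelike focusing \emph{in the boundary}, as in Hawking's singularity theorem \cite{HE}, then converts this mean curvature into a proper time. The use of test functions in focusing arguments is standard \cite{ONeill,FK,KS}. The new step is to join the two arguments across the conformal boundary, where the boundary mean curvature appears as the first subleading coefficient of the bulk expansion.

In \S\ref{sec:overview} we define the time advance and describe the results. In \S\ref{sec:examples} we work through a family of examples, which explains the form of \eqref{headline} and shows that it is sharp. The proofs are in \S\ref{sec:proof}. We close in \S\ref{sec:discuss} with quantum corrections and open questions.

\section{Causal domains and time advance}\label{sec:overview}

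This section fixes notation and summarizes the results; precise statements are deferred to \S\ref{sec:proof}. The boundary has dimension $d\ge2$, the AdS radius is one, and we write
\[ n:=d-1 \]
for the dimension of the extremal surface. Every statement has a time reverse, which we leave implicit.

\subsection{Measuring a violation of causality}\label{sec:advance}

Let $\bulk$ be the bulk, $\bdy$ its conformal boundary, and $\Mt=\bulk\cup\bdy$. As in \cite{HHLR}, the sets $J^\pm$, $I^\pm$ and $D$ are defined using curves in $\bdy$, while $\Jt^\pm$ and $\It^\pm$ use curves in $\Mt$. The boundary is the union of $D[\A]$, $D[\A^c]$ and $J^\pm[\partial\A]$. The central relation proved by HHLR (their Theorems 11 and 13) is
\begin{equation}\label{HHLRrel}
\Jt^\pm[\E_\A]\cap\bdy=J^\pm[\partial\A]\,.
\end{equation}
It places $\E_\A$ in the \emph{causal shadow}, the set of points causally disconnected from $D[\A]\cup D[\A^c]$.

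It costs nothing to treat a wider class of surfaces. An \emph{anchored surface} is a compact set $\E\subset\Mt$ whose bulk part $\Eo:=\E\cap\bulk$ is a smooth, embedded, spacelike, codimension-two submanifold without boundary. We put $\partial\E:=\E\cap\bdy$, and call $\E$ \emph{extremal} if $\Eo$ has zero mean curvature. Either $\Eo$ or $\partial\E$ may be empty. Thus an HRT surface, a wormhole throat and a single boundary point all count as extremal anchored surfaces.

Fix a metric $h$ in the conformal class of $\bdy$. Let $L(y,q)$ be the greatest proper time along a future-directed boundary curve from $y$ to $q$, with $L=0$ if there is no such curve. Define
\begin{equation}\label{taudef}
\tau(q):=\sup\big\{L(y,q)\;:\;y\in\Jt^+[\E]\cap\bdy\big\}\,,
\end{equation}
with $\tau(q)=0$ if the set is empty. This is the longest time for which a boundary observer at $q$ can already have been holding a signal from $\E$. If $q\notin I^+[\partial\E]$, we call $\tau(q)$ the \emph{time advance} at $q$.

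Relation \eqref{HHLRrel} says that all time advances vanish. A bound $\tau(q)\le\tau_*$ is its quantitative version. It says that $\E_\A$ can be seen from a point of $D[\A]$ only if every observer there leaves $D[\A]$ within proper time $\tau_*$, and likewise for $D[\A^c]$.

\subsection{Bulk geometry and prompt rays}\label{sec:rays}

Write the conformally completed metric as $\tilde g=\Omega^2g$, with $\tilde g|_\bdy=h$. One may think of $\Omega$ as the Fefferman--Graham coordinate $z$. A null geodesic $\gamma$ that runs through $\bulk$ and ends at $y\in\bdy$ has a preferred parametrization. Normalize its $\tilde g$-affine tangent so that at $y$
\begin{equation}\label{normalization}
\tilde k^a=u^a-\tilde\nabla^a\Omega\,,\qquad u\in T_y\bdy\,,\qquad h(u,u)=-1\,.
\end{equation}
We call $u$ the \emph{arrival velocity}. The vector $k^a=\Omega^2\tilde k^a$ is affine for $g$, and we fix the origin of its parameter $\lambda$ by
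\begin{equation}\label{origin}
\lambda-1/\Omega\to0\qquad\text{at } y\,.
\end{equation}
In Poincar\'e AdS, $\lambda=1/z$ exactly. We abbreviate $R_{kk}:=R_{ab}k^ak^b$, which equals $8\pi G_NT_{kk}$ in Einstein gravity; by the NEC we mean $R_{kk}\ge0$. With this normalization $\int R_{kk}\,d\lambda$ scales as a boundary length.

Borrowing a term from \cite{Witten}, we call $\gamma$ a \emph{prompt ray} from $\E$ if it starts on $\E$ and its endpoint $y$ is not in $\It^+[\E]$. Prompt rays are achronal, and come in two kinds.
\begin{itemize}
\item If $\gamma$ starts on $\Eo$, it does so orthogonally. We write $\lambda_\E$ for the initial value of $\lambda$, and $\Theta_\E$ for the expansion of $\Eo$ along $k$.
\item If $\gamma$ starts on $\partial\E$, it is a complete null geodesic of $\bulk$. We set $\lambda_\E=-\infty$ and $\Theta_\E=0$.
\end{itemize}
For an extremal surface $\Theta_\E=0$ in both cases.

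\subsection{Bounds on extremal surfaces}\label{sec:bounds}

Suppose that the time advance at $q$ is positive. Theorem \ref{main} provides a prompt ray $\gamma$ such that the boundary geodesic $c(t)$ launched from its endpoint with its arrival velocity reaches $q$ at proper time $\tau(q)$. For all $0<\tau\le\tau(q)$ and all real $\lambda_0\ge\lambda_\E$, this ray obeys
\begin{equation}\label{master}
\begin{split}
n\,\tau\,(1+\tau\lambda_0)\;\le\;(1+\tau\lambda_0)^2\,\Theta_\E
&-\int_\gamma\big(1+\tau\max\{\lambda,\lambda_0\}\big)^2R_{kk}\,d\lambda\\
&-\int_0^\tau(\tau-t)^2R^\bdy_{uu}\,dt\,.
\end{split}
\end{equation}
Here $R^\bdy_{uu}$ is the Ricci tensor of $h$ contracted twice with $\dot c$. We say that $\bdy$ obeys \emph{timelike convergence} if this contraction is nonnegative for every timelike vector. Minkowski space and the Einstein static universe do. In that case, for extremal $\E$, the choice $\lambda_0=\max\{\lambda_\E,0\}$ gives \eqref{headline}.

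The inequality is easily solved for $\tau$ (Corollary \ref{explicit}). Suppose, for example, that on every prompt ray the negative energy lies at ``depth'' at least $\ell$ and has strength at most $N$, in the sense that
\begin{equation}\label{lenshyp}
R_{kk}\ge0\quad\text{for }\lambda>1/\ell\,,\qquad\quad
\int_{\lambda\le1/\ell}R_{kk}\,d\lambda\ge-nN\,.
\end{equation}
If $0\le N<\ell$, then every time advance satisfies
\begin{equation}\label{lens}
\tau(q)\le\frac{N\ell}{\ell-N}\,.
\end{equation}
Equivalently, $1/\tau+1/\ell\ge1/N$. The case of equality has the form of the thin-lens equation.

Our second result, Theorem \ref{rigid}, concerns the case in which the NEC holds and causality is marginal. Suppose that a signal from one bulk point of $\E_\A$ reaches a point $q$ of the closure of $D[\A]$. Then the entire connected component through that bulk point is a cross-section of the past light cone of $q$, and is isometric to the unit hyperbolic space $\HH^{n}$. This does occur, for instance in pure AdS when $\partial\A$ is a cut of a light cone \cite{CTT}. In all other cases the extremal surface is strictly hidden.

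\subsection{Disconnected boundaries}\label{sec:wormholes}

When $\A$ is a whole boundary component, $\E_\A$ is a compact wormhole throat. An observer who receives a signal from it can wait for as long as she likes, so the time advance is either zero or unbounded. A finite bound such as \eqref{lens} therefore implies that the throat is completely hidden. Taking $\E$ to be a point on another boundary component shows in the same way that the wormhole cannot be traversed. Thus both the HHLR theorem for throats and the causal disconnection of boundary components \cite{GSWW} survive a \emph{finite} violation of the NEC, namely any violation with $N<\ell$.\footnote{Volume integrals of the negative energy supporting a traversable wormhole can be arbitrarily small \cite{KDV}. There is no conflict, since $N$ is a line integral. It is also normalized at the boundary, so it includes the large blueshift of a ray that barely escapes from a horizon, as in \cite{GJW}.}

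This conclusion cannot be reached through the area theorem. Multiply the Schwarzschild--AdS metric by $e^{2\epsilon\psi}$, where $\psi\not\equiv0$ is supported in a compact subset $C$ of one exterior region. The causal structure is unchanged. The achronal null geodesics from $C$ to $\bdy$ arrive within a bounded time and form a compact family, so their $k$ and $\lambda$ are bounded in $C$. Hence \eqref{lenshyp} holds on \emph{all} achronal rays ending on $\bdy$, with fixed $\ell$ and $N=O(\epsilon)$. On the other hand, the radial generator of the past light cone of a boundary point has zero expansion at $\epsilon=0$. After the rescaling its expansion is $n\epsilon\,d\psi/d\lambda$, which is negative somewhere on any such generator along which $\psi$ is not identically zero.

\section{Null congruences in conformally AdS spacetimes}\label{sec:examples}

Before the general proof we study examples in which everything can be computed. Take
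\begin{equation}\label{exmetric}
ds^2=\frac{e^{2\psi}}{z^2}\big(-dt^2+d\vec x^{\,2}+dz^2\big)\,,\qquad \vec x\in{\mathbb R}^n\,,
\end{equation}
with $\psi$ smooth and compactly supported in $z>0$. Then $\Mt$ is half of Minkowski space and $\Omega=ze^{-\psi}$. The function $\psi$ moves extremal surfaces while leaving light cones alone. That such rescalings generate negative null curvature was observed in \cite{FH}.

\subsection{Surfaces with a prescribed time advance}

Let $\A$ be the unit ball at $t=0$, and let $q=(1,\vec 0)$ be the future tip of $D[\A]$. Let $\E$ be the graph
\begin{equation}
t=0\,,\qquad z=F(\vec x):=\sqrt{1-|\vec x|^2}-a\,\chi(\vec x)\,.
\end{equation}
We take $\chi=\chi_1(r/r_0)$, where $r={\rm artanh}\,|\vec x|$. The smooth function $\chi_1$ equals $1$ on $[0,1]$, lies strictly between $0$ and $1$ on $(1,2)$, and vanishes beyond $2$. We require $0<a<1/\cosh 2r_0$, so that $F>0$ in the open ball.

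A boundary point $y$ is in the causal future of $(0,\vec x,z)$ exactly when $L((0,\vec x),y)\ge z$. By the reverse triangle inequality, the largest value of $L(y,q)$ among such points is $\sqrt{1-|\vec x|^2}-z$, when this is positive. Therefore
\begin{equation}
\tau(q)=a\,.
\end{equation}
The maximum is attained by the normal rays from the cap $\{\chi=1\}$. Continued as straight lines through the boundary, these rays meet at $(t,\vec x,z)=(1,\vec0,-a)$. So the time advance is the distance \emph{beyond} the boundary at which the congruence focuses. For $\psi=0$ its physical transverse size is proportional to $(z+a)/z=1+a\lambda$, which is the weight in \eqref{headline}.

\subsection{Expansion and null energy}

Put $W^2=1+|\nabla F|^2$ and $P^{ij}=\delta^{ij}-\partial_iF\partial_jF/W^2$. The future null normal of $\E$ that points toward the boundary is $\tilde k=(W,\nabla F,-1)$; the other one never reaches the boundary. For $\psi=0$ the expansion along $k=z^2\tilde k$ is
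\begin{equation}
\Theta_0=F^2P^{ij}\partial_i\partial_jF+nF=\tfrac12\,F\,P^{ij}\partial_i\partial_j\big(F^2+|\vec x|^2\big)\,.
\end{equation}
This vanishes outside the support of $\chi$. Evaluating it on the cap, and to first order in $a$ everywhere, gives
\begin{equation}\label{theta0}
\Theta_0=\frac{na}{1+a/F}\quad\text{on }\{\chi=1\}\,,\qquad\quad
\Theta_0=a\,(n\chi-\Delta\chi)+O(a^2)\,.
\end{equation}
Here $\Delta\chi=\partial_r^2\chi+(n-1)\coth r\,\partial_r\chi$ is the Laplacian on $\HH^n$.

We now make $\E$ extremal. Let $\beta$ be an even bump function supported in $[-1,1]$ with $\beta(0)=1$, and for small $\delta>0$ set
\begin{equation}\label{psi}
\psi=\frac{\Theta_0}{nF^2W^2}\,(z-F)\;\beta\Big(\frac{z-F}{\delta}\Big)\,\beta\Big(\frac t\delta\Big)\,.
\end{equation}
On $\E$ we have $\psi=0$ and $\psi'=-\Theta_0/n$, where a prime denotes $d/d\lambda$. So the expansion $\Theta_0+n\psi'$ vanishes. By the symmetry $t\to-t$, the expansion along the other null normal vanishes too.

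The Weyl transformation of the Ricci tensor gives $R_{kk}=-n(\psi''+\psi'^2)$. A normal ray spends an affine interval $O(\delta)$ in the support of $\psi$, and there $\psi'=O(a)$. Integrating by parts,
\begin{equation}\label{exint}
-\int_\gamma(1+a\lambda)^2R_{kk}\,d\lambda=(1+a\lambda_\E)^2\,\Theta_0+O(a^2\delta)\,,\qquad
\lambda_\E=\frac1F+O(a\delta)\,.
\end{equation}
The errors are uniform over the rays, because those that meet the support of $\psi$ start in a compact part of $\Eo$.

\subsection{Summary}\label{sec:sharp}

Three limits of this construction show that our bounds are sharp.
\begin{itemize}
\item \emph{Thin lens.} Let $\delta\to0$ at fixed $a$ and $r_0$. On the rays that attain $\tau(q)$, equations \eqref{theta0} and \eqref{exint} show that \eqref{master} tends to an equality for $\tau=a$, $\lambda_0=\lambda_\E$. On the central ray one can take $\ell\to1-a$ and $N\to a(1-a)$, so that $N\ell/(\ell-N)\to a$. Taking $r_0$ small allows every ratio $N/\ell\in(0,1)$.
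\item \emph{Weak field.} Let $a\to0$ at fixed $\delta$ and $r_0$, so that the metric tends smoothly to pure AdS. The supremum of the right side of \eqref{headline} over \emph{all} prompt rays is at most $a(1+\sup|\Delta\chi|/n)+O(a^2)$. Since $\Delta\chi=O(1/r_0)$ for large $r_0$, the coefficient $1/(d-1)$ cannot be lowered, even if one is free to choose the ray.
\item \emph{Compact surface.} Make $\vec x$ periodic and take $F=z_0$ constant, so that $\Theta_0=nz_0$. Then \eqref{psi} makes this torus extremal, and it is visible from the boundary. All its prompt rays obey \eqref{lenshyp} with $\ell=z_0-\delta$ and $N=z_0+O(\delta)$. So the threshold $N/\ell=1$ for hiding compact extremal surfaces cannot be raised.
\end{itemize}

\section{Theorems and proofs}\label{sec:proof}

We state our assumptions in \S\ref{sec:setup}. In \S\ref{sec:cong} we show how a hypersurface in the boundary constrains the expansion along a prompt ray. In \S\ref{sec:ineq} we construct such a hypersurface from a time advance and prove the main inequality. The marginal case is treated in \S\ref{sec:rigid}.

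\subsection{Holographic setup}\label{sec:setup}

Let $(\bulk,g)$ be a smooth spacetime of dimension $d+1\ge3$. We suppose it is an open subset of a smooth spacetime $(\bar\bulk,\tilde g)$, bounded by a smooth timelike hypersurface $\bdy$, which may be disconnected. On $\bulk$ we have $\tilde g=\Omega^2g$, where the smooth function $\Omega$ is positive on $\bulk$ and zero on $\bdy$. We make two assumptions:
\begin{enumerate}
\item[(i)] $\Mt=\bulk\cup\bdy$ is globally hyperbolic.
\item[(ii)] On $\bdy$, $\ \tilde g^{ab}\partial_a\Omega\,\partial_b\Omega=1$ and $\tilde\nabla_a\tilde\nabla_b\Omega=0$.
\end{enumerate}
Assumption (ii) holds with $\Omega=z$ for the usual asymptotic form $g=z^{-2}(dz^2+h+O(z^2))$. It makes $\bdy$ totally geodesic for $\tilde g$. It is slightly stronger than the asymptotic assumption of \cite{HHLR}; see footnote \ref{fn:general}.

We use the following standard facts. For spacetimes with timelike boundary see \cite{AFS}, and for the rest see \cite{HE,ONeill}.
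\begin{enumerate}
\item[(a)] The sets $\It^\pm$ are open. A timelike curve preceded or followed by a causal curve can be replaced by a timelike curve with the same endpoints.
\item[(b)] The causal relation of $\Mt$ is closed, and $\Jt^+[C]\cap\Jt^-(q)$ is compact when $C$ is.
\item[(c)] $\bdy$ is globally hyperbolic. Hence $L$ is finite and continuous. A positive value of $L$ is attained by a timelike geodesic on which no two points, other than possibly the two endpoints, are conjugate.
\item[(d)] In a convex normal neighbourhood, the endpoints of a causal curve that is not a null geodesic are joined by a timelike geodesic.
\item[(e)] A causal curve in $\bulk$ from a spacelike submanifold $P$ to a point $w$ can be replaced by a timelike curve from $P$ to $w$, unless it is a null geodesic normal to $P$ with no focal point of $P$ before $w$ (\cite{ONeill}, Theorem 10.51).
\end{enumerate}

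The first lemma says that the boundary does not disturb the usual local causal theory. Its last assertion is Lemma 5 of \cite{HHLR}.

\begin{lemma}\label{local}
Each $p\in\bdy$ has a convex normal neighbourhood $U\subset\bar\bulk$ in which geodesic segments with endpoints in $\Mt$ lie in $\Mt$. A causal curve in $\Mt$ from $x$ to $y\notin\It^+(x)$ is a null geodesic. Such a geodesic either lies in $\bdy$, or meets $\bdy$ at most at its endpoints, and there transversally.
\end{lemma}

\pf Choose convex neighbourhoods of $p$ as follows: $U_1$ for $\tilde g$, then $V\subset U_1\cap\bdy$ for $h$, then $U\subset U_1$ for $\tilde g$ with $U\cap\bdy\subset V$. A segment in $U$ that left $\Mt$ and returned would make an excursion between two points of $V$. These points are also joined by a geodesic of $V$, which is a $\tilde g$-geodesic by (ii). This contradicts the uniqueness of geodesics in $U_1$.

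The second assertion now follows from (d) and (a). For the third, a geodesic of $\Mt$ that meets $\bdy$ between its endpoints is tangent to $\bdy$, and a geodesic tangent to $\bdy$ lies in it. \done

\subsection{Congruences of null geodesics}\label{sec:cong}

All our null congruences generate null hypersurfaces. We denote the null second fundamental form with respect to $g$ and $k$ by $b$. It is a symmetric $n\times n$ matrix with trace $\Theta$, and we call the congruence \emph{regular} where $b$ is finite. The Raychaudhuri equation reads
\begin{equation}\label{ray}
\Theta'=-|b|^2-R_{kk}\,,\qquad |b|^2:={\rm tr}\,b^2\ge\Theta^2/n\,.
\end{equation}

\begin{lemma}\label{asymp}
Let $\gamma$ be a null geodesic in $\bulk$ with future endpoint $y\in\bdy$. Then the parameter \eqref{origin} exists, and $R_{kk}=O(\lambda^{-4})$. Suppose that $\Gamma\subset\bdy$ is a spacelike hypersurface whose future unit normal $u_\Gamma$ equals the arrival velocity at $y$. Let $K={\rm div}_\Gamma\,u_\Gamma$ be its mean curvature there. Then the congruence that arrives on $\Gamma$ with velocity $u_\Gamma$ has expansion
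\begin{equation}\label{thetaGamma}
\Theta_\Gamma=\frac n\lambda+\frac K{\lambda^2}+O(\lambda^{-3})\qquad\text{along }\gamma\,.
\end{equation}
\end{lemma}

\pf Let $s\le0$ be the parameter of $\tilde k$, with $s=0$ at $y$. By (ii) and \eqref{normalization}, $\Omega=-s+O(s^3)$ and $d\Omega/ds=-1+O(s^2)$. Integrating $d\lambda=ds/\Omega^2$ with the appropriate constant gives $\lambda=-1/s+O(s)$. This establishes \eqref{origin}, and shows that $\Omega=\lambda^{-1}+O(\lambda^{-3})$. Next,
\[
R_{kk}=\Omega^4\big(\tilde R_{ab}+n\,\Omega^{-1}\tilde\nabla_a\tilde\nabla_b\Omega\big)\tilde k^a\tilde k^b\,,
\]
and the bracket is bounded near $y$ by (ii).

The area elements of a cut of the congruence in the two metrics differ by a factor $\Omega^n$. Hence $\Theta_\Gamma=\Omega^2\tilde\Theta-n\,\Omega\,d\Omega/ds$, where $\tilde\Theta$ is the expansion for $\tilde g$ and $\tilde k$. The latter is smooth at $s=0$, where it equals ${\rm div}_\Gamma(u_\Gamma-\tilde\nabla\Omega)=K$. Substituting gives \eqref{thetaGamma}. \done

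That the expansion tends to zero at the boundary was noted in \cite{BLR}; we need its second coefficient. The next lemma is a familiar one in the theory of averaged energy conditions \cite{Tipler}.

\begin{lemma}\label{sumrule}
If a congruence is regular on the part $\lambda\ge\lambda_1$ of a null geodesic that ends on $\bdy$, then $\Theta\to0$ as $\lambda\to\infty$, and
\begin{equation}
\Theta(\lambda_1)=\int_{\lambda_1}^\infty\big(|b|^2+R_{kk}\big)\,d\lambda\,.
\end{equation}
\end{lemma}

\pf Let $G(\lambda)=\int_{\lambda_1}^\lambda|b|^2$. Since $R_{kk}$ is integrable, \eqref{ray} gives $\Theta=-G+O(1)$. If $G$ were unbounded, then eventually $G'\ge G^2/2n$, and $G$ would diverge at finite $\lambda$. So $G$ converges and $\Theta$ has a limit. The limit is zero because $\Theta^2\le n|b|^2$ is integrable. Now integrate \eqref{ray}. \done

From now on $\E$ is an anchored surface, as defined in \S\ref{sec:advance}. Its wavefront on the boundary need not be smooth, so we work with smooth hypersurfaces that touch the wavefront from the past.

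\begin{lemma}\label{barrier}
Let $\gamma$ be a prompt ray from $\E$ to $y$. Let $\Gamma\subset\bdy$ be a spacelike hypersurface through $y$, disjoint from $\It^+[\E]$, with mean curvature $K$ at $y$. Then the arrival velocity of $\gamma$ is normal to $\Gamma$. Moreover, $\gamma$ belongs to a congruence, regular along $\gamma\cap\bulk$, whose expansion satisfies
\begin{equation}\label{twoends}
\lim_{\lambda\to\lambda_\E}\Theta=\Theta_\E\,,\qquad\quad
\Theta\ge\frac n\lambda+\frac K{\lambda^2}-O(\lambda^{-3})\quad\text{as }\lambda\to\infty\,.
\end{equation}
\end{lemma}

\pf By (a), no timelike curve runs from $\Jt^+[\E]$ to $\Jt^-[\Gamma]$. We use this repeatedly.

Take a point $w\in\gamma\cap\bulk$ close to $y$, in the neighbourhood given by Lemma \ref{local}. The squared geodesic interval from $w$ vanishes at $y$ and is nonnegative on $\Gamma$ near $y$. Its gradient at $y$, which is tangent to $\gamma$, is therefore normal to $\Gamma$. This proves the first assertion.

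So $\gamma$ belongs to the congruence of Lemma \ref{asymp}. Let $Q\subset\bulk$ be a cut of that congruence close to $\Gamma$. No point of $\gamma$ can be joined to $Q$ by a future-directed timelike curve. By the time reverse of (e), the congruence is regular for all $\lambda>\lambda_\E$.

Suppose first that $\gamma$ starts on $\partial\E$. Take $\Theta=\Theta_\Gamma$. The time reverse of Lemma \ref{sumrule} gives $\Theta\to0=\Theta_\E$ as $\lambda\to-\infty$, and \eqref{thetaGamma} gives the rest.

Suppose instead that $\gamma$ starts on $\Eo$. By (e) it is normal to $\Eo$, and the normal congruence from $\Eo$ is regular for all $\lambda\ge\lambda_\E$. Let $\Theta$ be its expansion. It suffices to show that $\Theta\ge\Theta_\Gamma$ at each point $w$ with $\lambda>\lambda_\E$. Near $w$ the two congruences sweep out smooth null hypersurfaces, contained in $\Jt^+[\E]$ and $\Jt^-[\Gamma]$ respectively. In local coordinates with $\partial_t$ future timelike, they are graphs $t=f_\E$ and $t=f_\Gamma$. No timelike curve runs from the first to the second, so $f_\E-f_\Gamma\ge0$, with equality at $w$. The future null normals $-\nabla(t-f_\E)$ and $-\nabla(t-f_\Gamma)$ thus agree at $w$. The difference of their covariant derivatives at $w$ is the Hessian of $f_\E-f_\Gamma$, which is positive semidefinite. Taking the transverse trace gives $\Theta\ge\Theta_\Gamma$. \done

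\subsection{The time-advance inequality}\label{sec:ineq}

We next construct $\Gamma$. The estimate on its mean curvature is the one that underlies Hawking's singularity theorem, applied here to the boundary.

\begin{lemma}\label{hawking}
Let $q\in\bdy\setminus I^+[\partial\E]$ and $\tau(q)>0$. Then there are a prompt ray $\gamma$ from $\E$, ending at a point $y$, and a unit-speed timelike geodesic $c:[0,\tau(q)]\to\bdy$ from $y$ to $q$, with the following property. For each $\tau\in(0,\tau(q))$ there is a spacelike hypersurface $\Gamma\subset\bdy$ through $y$, normal to $c$ and disjoint from $\It^+[\E]$, whose mean curvature at $y$ obeys
\begin{equation}\label{Kbound}
\tau^2K\ge-n\tau+\int_0^\tau(\tau-t)^2R^\bdy_{uu}\,dt\,.
\end{equation}
\end{lemma}

\pf By (b) and (c), the supremum in \eqref{taudef} is attained at some $y$, and $L(y,q)$ is attained by a geodesic $c$. Observe that, for $y'\in\bdy$,
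\begin{equation}\label{optimal}
L(y',q)\ge\tau(q)\quad\Longrightarrow\quad y'\notin\It^+[\E]\,.
\end{equation}
Otherwise a boundary point slightly to the past of $y'$ would also lie in $\It^+[\E]$, and its distance to $q$ would exceed $\tau(q)$.

In particular $y\notin\It^+[\E]$. Also $y\notin J^+[\partial\E]$, since $q\in I^+(y)$ and $q\notin I^+[\partial\E]$. So a causal curve from $\E$ to $y$ is neither trivial nor contained in $\bdy$. By Lemma \ref{local} it is a prompt ray.

Fix $\tau<\tau(q)$. By (c), no point of $c([0,\tau))$ is conjugate to $c(\tau)$. Follow the boundary geodesics close to $c$ back from $c(\tau)$ for proper time $\tau$. Their endpoints form a smooth hypersurface $\Gamma$ through $y$, normal to these geodesics by the Gauss lemma. Each $y'\in\Gamma$ has $L(y',q)\ge\tau+L(c(\tau),q)=\tau(q)$. By \eqref{optimal}, $\Gamma$ is disjoint from $\It^+[\E]$.

Let $K(t)$ be the expansion of these geodesics along $c$. Then $K(0)=K$, and $K(t)=O(1/(\tau-t))$ as $t\to\tau$. The timelike Raychaudhuri equation gives $\dot K\le-K^2/n-R^\bdy_{uu}$. With $v=\tau-t$, completing the square gives
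\[
\frac{d}{dt}\big(v^2K\big)\le-2vK-\frac{v^2K^2}{n}-v^2R^\bdy_{uu}\le n-v^2R^\bdy_{uu}\,.
\]
Integrating from $0$ to $\tau$ yields \eqref{Kbound}. \done

\begin{theorem}\label{main}
Assume (i) and (ii). Let $\E$ be an anchored surface, and let $q\in\bdy\setminus I^+[\partial\E]$ have $\tau(q)>0$. Then there is a prompt ray $\gamma$ from $\E$ such that:
\begin{enumerate}
\item the boundary geodesic leaving the endpoint of $\gamma$ with its arrival velocity reaches $q$ at proper time $\tau(q)$;
\item inequality \eqref{master} holds for every $\tau\in(0,\tau(q)]$ and every real $\lambda_0\ge\lambda_\E$;
\item $\int_\gamma R_{kk}\,d\lambda<\Theta_\E$.
\end{enumerate}
\end{theorem}

\pf Take $\gamma$ and $c$ from Lemma \ref{hawking}, fix $\tau<\tau(q)$, and apply Lemma \ref{barrier} to the corresponding $\Gamma$. Both $\dot c(0)$ and the arrival velocity are the future unit normal of $\Gamma$, which proves 1.

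Let $\Theta$ be the expansion supplied by Lemma \ref{barrier}, and put $\phi=1+\tau\max\{\lambda,\lambda_0\}$. From \eqref{ray},
\[
(\phi^2\Theta)'\le2\phi\phi'\Theta-\frac{\phi^2\Theta^2}{n}-\phi^2R_{kk}\le n\,\phi'^2-\phi^2R_{kk}\,.
\]
Integrate from $\lambda_\E$ to a large value $\Lambda$. The first half of \eqref{twoends} gives
\[
\int_{\lambda_\E}^\Lambda\phi^2R_{kk}\,d\lambda\le(1+\tau\lambda_0)^2\,\Theta_\E+n\tau^2(\Lambda-\lambda_0)-(1+\tau\Lambda)^2\,\Theta(\Lambda)\,,
\]
and the second half gives
\[
(1+\tau\Lambda)^2\,\Theta(\Lambda)\ge n\tau^2\Lambda+2n\tau+\tau^2K-O(1/\Lambda)\,.
\]
The terms linear in $\Lambda$ cancel. The integral converges absolutely by Lemma \ref{asymp}, which also applies at the past end if $\lambda_\E=-\infty$. Hence
\begin{equation}
\int_\gamma\phi^2R_{kk}\,d\lambda\le(1+\tau\lambda_0)^2\,\Theta_\E-n\tau^2\lambda_0-2n\tau-\tau^2K\,.
\end{equation}
Inserting \eqref{Kbound} gives \eqref{master}. Since $\gamma$ and $c$ do not depend on $\tau$, the case $\tau=\tau(q)$ follows by continuity. This proves 2.

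Finally, letting $\lambda_1\to\lambda_\E$ in Lemma \ref{sumrule} gives $\Theta_\E=\int_\gamma(|b|^2+R_{kk})\,d\lambda$. By \eqref{twoends}, $\Theta>0$ at large $\lambda$, so $b$ does not vanish identically. This proves 3. \done

\begin{corollary}\label{causal}
If $\int_\gamma R_{kk}\,d\lambda\ge\Theta_\E$ on every prompt ray from $\E$, then
\[
\It^+[\E]\cap\bdy=I^+[\partial\E]\,,\qquad \Jt^+[\E]\cap\bdy=J^+[\partial\E]\,.
\]
\end{corollary}

\pf The inclusions $\supset$ are trivial. A point $q\in\It^+[\E]\cap\bdy$ has $\tau(q)>0$, because $\It^+[\E]$ is open. By part 3 of the theorem it must lie in $I^+[\partial\E]$. If $q\in\Jt^+[\E]\cap\bdy$, it follows that $I^+(q)\subset I^+[\partial\E]$. So $q$ is in the closure of $I^+[\partial\E]$, which is $J^+[\partial\E]$ since $\partial\E$ is compact. \done

For extremal $\E$ under the NEC, this is \eqref{HHLRrel}.\footnote{\label{fn:general}HHLR assume only that boundary null geodesics are geodesics of $\Mt$. Our argument covers the NEC statement in that generality too. Their assumption makes the extrinsic curvature of $\bdy$ proportional to $h$, and a Weyl rescaling of $\tilde g$ removes it. Lemmas \ref{local} and \ref{hawking}, and the regularity and comparison arguments in Lemma \ref{barrier}, then apply unchanged. The physical area of the congruence ending on $\Gamma$ diverges, so $\Theta>0$ somewhere. Under the NEC this is impossible for a congruence that either starts with $\Theta=0$ or is regular for infinite affine length to the past.} That an averaged condition suffices is to be expected from \cite{Wall,EW,KS}. The next two corollaries apply when the averaged condition fails.

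\begin{corollary}\label{explicit}
Let $\E$ be extremal, let $\bdy$ obey timelike convergence, and let $q\in\bdy\setminus I^+[\partial\E]$.
\begin{enumerate}
\item If every prompt ray obeys \eqref{lenshyp}, with constants $0\le N<\ell$, then $\tau(q)\le N\ell/(\ell-N)$.
\item Suppose that every prompt ray obeys $\int_\gamma\lambda_+^jR_{kk}\,d\lambda\ge-nN_j$ for $j=0,1,2$, where $\lambda_+^0:=1$. If the constants $N_j\ge0$ satisfy $N_1+\sqrt{N_0N_2}<\frac12$, then
\begin{equation}\label{moments}
\tau(q)\le\frac{2N_0}{1-2N_1+\sqrt{(1-2N_1)^2-4N_0N_2}}\,.
\end{equation}
\end{enumerate}
\end{corollary}

\pf We may assume $\tau(q)>0$, and take $\gamma$ from Theorem \ref{main}. In case 1, part 3 of the theorem shows that $R_{kk}<0$ somewhere on $\gamma$, so $\lambda_\E<1/\ell$. Putting $\lambda_0=1/\ell$ and $\tau=\tau(q)$ in \eqref{master} gives $\tau\le N(1+\tau/\ell)$, which is the claim.

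In case 2, \eqref{headline} gives $N_0-(1-2N_1)\tau+N_2\tau^2\ge0$ for \emph{all} $\tau\in(0,\tau(q)]$. The right side of \eqref{moments} is the first nonnegative root of this polynomial, and the polynomial is negative immediately beyond it. So $\tau(q)$ cannot exceed that root. \done

Case 2 allows the negative energy to extend all the way to the boundary. When $\E$ is a single boundary point, the prompt rays are complete achronal null geodesics, and the corollary is a quantitative Gao--Wald theorem.

\begin{corollary}\label{threshold}
Under either set of hypotheses in Corollary \ref{explicit}, let $\bdy_0$ be a component of $\bdy$ that is future timelike geodesically complete and disjoint from $\partial\E$. Then $\Jt^+[\E]\cap\bdy_0=\emptyset$.
\end{corollary}

\pf No point of $\bdy_0$ is in $I^+[\partial\E]$, so $\tau$ is bounded on $\bdy_0$. If $y\in\Jt^+[\E]\cap\bdy_0$, then $\tau$ would be unbounded along any future timelike geodesic from $y$. \done

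\subsection{The marginal case}\label{sec:rigid}

For $q\in\bdy$, let $\HH_q\cong\HH^n$ be the hyperboloid of future unit timelike vectors in $T_q\bdy$. In the next theorem we require the metric induced by $g$ on $\Eo$ to be complete. This is automatic if $\E$ is $C^1$ and spacelike up to the boundary, as it is in \cite{HHLR}, because $\ln\Omega$ is then a proper function on $\Eo$ with bounded gradient.

\begin{theorem}\label{rigid}
Assume (i) and (ii), and let $\E$ be extremal with $\Eo$ complete. Suppose that $\int R_{kk}\,d\lambda\ge0$ on every future-directed null geodesic that runs from $\E$ through $\bulk$ to $\bdy$. Let $q\in\bdy\setminus I^+[\partial\E]$, and let $\E_0$ be a component of $\Eo$ that meets $\Jt^-(q)$. Then there is an isometry $X:\HH_q\to\E_0$ such that $X(u)$ lies on the null geodesic arriving at $q$ with velocity $u$. Between $\E_0$ and $q$ these geodesics have zero expansion, zero shear and $R_{kk}=0$.
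\end{theorem}

The vanishing of the shear in the first step below is as in Lemma 6 of \cite{HHLR}. The second step is a version of Galloway's maximum principle for null hypersurfaces \cite{Galloway}, carried out directly on the extremal surface.
\bigskip

\pf By Corollary \ref{causal}, $q\notin\It^+[\E]$. So every causal curve from $\Eo$ to $q$ is a prompt ray. Let $\hat\E$ be the double cover of $\E_0$ formed by its future null normal directions. Let $Z\subset\hat\E$ consist of the directions whose geodesics end at $q$. By hypothesis $Z$ is nonempty.

It is also closed. Suppose that $\zeta_j\in Z$ and $\zeta_j\to\zeta$, and choose points $w_j\to w$ a short distance along the corresponding geodesics. Then $w\in\Jt^-(q)$ by (b). The segment from $\E_0$ to $w$, followed by a causal curve to $q$, must be an unbroken null geodesic. Hence $\zeta\in Z$.

\emph{Step 1: the rays of $Z$ have no conjugate points.} Let $\gamma$ be the ray of $\zeta\in Z$, starting at $x$. By (e) the normal congruence from $\E_0$ is regular along it. Lemma \ref{sumrule} gives $0=\int_\gamma(|b|^2+R_{kk})\,d\lambda$, so $b=0$ along $\gamma$. The matrix Riccati equation $b'=-b^2-{\cal R}$ then shows that the tidal matrix ${\cal R}$ vanishes, and so does its trace $R_{kk}$.

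Transverse Jacobi fields, taken modulo $k$, are therefore linear in $\lambda$. A nonzero one that vanishes at a bulk point has $g$-norm growing linearly in $\lambda$. Since $\Omega\lambda\to1$, its $\tilde g$-norm has a nonzero limit at $q$. These Jacobi fields describe variations through null geodesics, so they are the same for $g$ and $\tilde g$. Hence no point of $\gamma$, including $x$, is conjugate to $q$ in the metric $\tilde g$.

\emph{Step 2: $Z$ is open.} Let $q_T$ be a future-directed timelike curve in $\bdy$ with $q_0=q$. Using the exponential map of $\tilde g$, consider
\[
(T,u,s)\mapsto\exp_{q_T}\!\big(s\,(u-\tilde\nabla\Omega)\big)\,,\qquad u\in\HH_{q_T}\,,\quad s<0\,,
\]
near the parameter values for which it follows $\gamma$ back to $x$. By Step 1, the derivatives in $u$ and $s$ span $k^\perp$. The derivative in $T$ is a Jacobi field whose inner product with $\tilde k$ is constant along $\gamma$ and negative at $q$. So the map is a local diffeomorphism, and $T$ becomes a smooth function near $x$. Its level sets are pieces of the past light cones of the points $q_T$, with future null normal $l=-\nabla T$.

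The generators close to $\gamma$ stay in $\bulk$ until they end, by transversality. By continuity they contain no point conjugate to their endpoint. Lemma \ref{sumrule} and the energy hypothesis show that the expansion $\Theta_l$ of the level sets is nonnegative at points of $\E_0$ near $x$. At the same points $T\ge0$, because $q\notin\It^+[\E]$; and $T(x)=0$.

Let $e_i$ be a local orthonormal frame of $\E_0$, let $\nu$ be a unit timelike normal field, and let $DT$ be the gradient of $T$ within $\E_0$. The vectors $e_i-(l\cdot e_i)\,\nu/(l\cdot\nu)$ are orthogonal to $l$ and differ from $e_i$ by $O(|DT|)$. Computing the expansion in this basis gives
\[
\Theta_l=-\sum_i e_i^ae_i^b\,\nabla_a\nabla_bT+O(|DT|)=-\Delta_{\E_0}T+O(|DT|)\,,
\]
where the second equality uses extremality. Thus $\Delta_{\E_0}T\le C|DT|$ near $x$ for some constant $C$. The right side can be written as $V\cdot DT$ with $V$ bounded. Hopf's strong maximum principle (\cite{GT}, Theorem 3.5) says that a solution of such an inequality is constant if it attains an interior minimum. So $T=0$ on a neighbourhood of $x$ in $\E_0$. There $l$ is normal to $\E_0$ and its geodesics end at $q$, which proves that $Z$ is open.

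\emph{Step 3: the arrival velocity is an isometry.} We have shown that $Z$ contains a component $Z_0$ of $\hat\E$. This is complete in the metric lifted from $\E_0$. By Step 2, the arrival velocity is a smooth map $Z_0\to\HH_q$. Let $v$ be a tangent vector to $Z_0$ and $\delta u$ its image. The associated Jacobi field has constant $g$-norm $|v|$, because $b=0$. Near $q$ its $\tilde g$-norm is $|s|\,|\delta u|+o(s)$, while $\Omega=|s|+o(s)$. Hence $|v|=|\delta u|$.

A local isometry from a complete connected manifold is a covering map, and $\HH_q$ is simply connected. So $Z_0\to\HH_q$ is an isometry. Finally, if $Z_0\to\E_0$ had two sheets, its deck transformation would be an isometric involution of $\HH^n$ without fixed points. This is impossible, since such an involution fixes the midpoint between any point and its image. So $Z_0\cong\E_0$, and $X$ is the inverse of the velocity map. \done

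\begin{corollary}\label{interior}
Assume (i), (ii) and the NEC. Let $\E_\A$ be an extremal surface anchored on $\partial\A$, with complete bulk part, and suppose that $D[\A]\cup D[\A^c]$ has compact closure $C$. Then each component of $\Eo_\A$ either lies in the interior of the causal shadow, or is a copy of $\HH^n$ on the past or future light cone of a point of $C$, as in Theorem \ref{rigid}.
\end{corollary}

\pf The open sets $I^\pm[\partial\A]$ are disjoint from $D[\A]\cup D[\A^c]$, and hence from $C$. If a component meets $\Jt^+[C]\cup\Jt^-[C]$, then Theorem \ref{rigid} or its time reverse applies. Otherwise the component lies in the complement of this set, which is open by (b) and is contained in the causal shadow. \done

\section{Discussion}\label{sec:discuss}

Theorem \ref{main} shows that the causality of the HRT prescription is the limiting case of an inequality obeyed by every spacetime in our class. Theorem \ref{rigid} shows that the marginal examples, which made causality look so delicate in \cite{HHLR}, are all of one type whenever the marginal signal arrives at a point of $\bdy$. We end with some remarks on the scope of these results.

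\paragraph{Quantum corrections:}
Theorem \ref{main} does not assume extremality, so it applies to any smooth quantum extremal surface \cite{EW} in a given metric. For such a surface $\Theta_\E=-4G_NS'$, where $S'$ is the variation of the bulk entropy along $k$ per unit area. (Set $S'=0$ for a ray that starts on the boundary.) Suppose that $R_{kk}=8\pi G_N\langle T_{kk}\rangle$ and that the boundary obeys timelike convergence. With $\lambda_0=\max\{\lambda_\E,0\}$, inequality \eqref{master} gives
\begin{equation}
\tau\le-\frac{4G_N}{d-1}\left[(1+\tau\lambda_0)^2S'+2\pi\int_\gamma(1+\tau\lambda_+)^2\,\langle T_{kk}\rangle\,d\lambda\right].
\end{equation}
At $\tau=0$ the bracket is the combination that appears in the quantum half-averaged null energy condition of \cite{AKLL}. A time advance requires the weighted version to be negative by a definite amount. We make no claim about fluctuations of the metric itself.

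\paragraph{Choice of conformal frame:}
The time advance depends on the boundary metric $h$, although its vanishing does not. Assumption (ii) is preserved by $\Omega\to e^\omega\Omega$ whenever the normal derivative of $\omega$ vanishes on $\bdy$. So \eqref{master} holds in every conformal frame, with the appropriate $\lambda$ and $R^\bdy_{uu}$. Different frames may select different rays, and it would be interesting to know whether there is a best frame for a given region.

\paragraph{Necessity and time delays:}
The constants in our bounds are optimal among extremal surfaces, but negative energy on one ray need not produce an advance, since positive energy on neighbouring rays can compensate for it. For signals between boundary points, this compensation is understood at linear order about AdS \cite{EF}. We have not obtained a nonlinear criterion that is both necessary and sufficient. Nor have we bounded from below the distance between $\E_\A$ and the edge of the causal shadow. The picture in \S\ref{sec:examples} suggests why a delay is harder to treat than an advance. A delayed congruence focuses before it reaches the boundary, so the argument would have to be continued through caustics.

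\paragraph{Remaining assumptions:}
We have used global hyperbolicity and a smooth metric. As in \cite{HHLR}, we have not used the minimality of the HRT surface, and we do not claim that the examples of \S\ref{sec:examples} have least area. Whether minimality improves the nonlinear bound \eqref{lens} is an open question.

\end{document}
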